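\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[subsection]{Setup}
\newtheorem{facts}[subsection]{Facts}
\newtheorem{defi}[subsection]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Perv}{\mathcal{P}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\wts}{\mathrm{wt}}
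\newcommand{\wrg}{\mathrm{wr}}
\newcommand{\modr}{\mathrm{mod}\text{-}}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\Dneg}{{}^p\D^{\leq 0}}

\begin{document}

\title{A short proof of Koszulity for modular perverse sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weidner showed that modular perverse sheaves on a partial flag variety are the modules over a Koszul ring, provided that the integral intersection cohomology complexes are parity and the characteristic is not too small. We give a short proof of this theorem and of its general form for acyclically stratified varieties. The proof uses neither weight filtrations nor Koszulity in characteristic zero, and it needs a slightly weaker condition on the characteristic.
\end{abstract}

\section*{Introduction}

Bruhat constructible perverse sheaves on a flag variety are the modules over a finite dimensional algebra, the endomorphism algebra of a projective generator. Nothing in this description suggests a grading. Yet for coefficients of characteristic zero, Beilinson, Ginzburg and Soergel \cite{BGS} found one and proved it to be Koszul. They move the variety to a finite field $\FF_q$, lift the projective generator to a carefully chosen mixed sheaf, and sort its endomorphisms by their Frobenius eigenvalues.

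How much of this survives with coefficients in $\FF_l$? The eigenvalues are powers of $q$, and these repeat modulo $l$. Riche, Soergel and Williamson \cite{RSW} overcame this for the full flag variety. They work over $\ZZ_l$ and take $l$ so large that the endomorphism algebra splits into generalized eigenspaces. Weidner \cite{We} used the same device on general stratified varieties whose $\IC$-sheaves are parity, and obtained Koszulity. He constructs the projectives over $\ZZ_l$ stratum by stratum, lifts every step to $\FF_q$, and identifies the rationalized outcome with the mixed projectives of \cite{BGS}. Koszulity is then imported from \cite[Theorem 4.4.4]{BGS}.

For full flag varieties, Achar and Riche \cite{AR2,AR3} later constructed a grading in every good characteristic and determined when it is standard Koszul. This is a better range of primes than Frobenius eigenvalues provide. Their route leads through Soergel modules and the Langlands dual group, and is not available for a general stratified variety.

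Our observation is that the projective generator need not be lifted with any care. Frobenius fixes the $\IC$-sheaves, so it fixes their projective covers up to isomorphism. \emph{Every} choice of isomorphisms compatible with the covering maps yields a Koszul grading, and this can be seen directly over $\ZZ_l$.

Here is the statement for flag varieties. Let $G$ be a complex connected reductive group with Borel subgroup $B$, and let $X_\CC$ be a partial flag variety of $G$. We write $\Perv_{(B)}(X_\CC,\FF_l)$ for the perverse sheaves constructible along the $B$-orbits, and $\wrg(X)$ for the weight range, which is recalled in \ref{defWt}.

\begin{thm}\label{thmIntro}
Assume that the intersection cohomology complexes with coefficients in $\ZZ_l$ of all Schubert varieties in $X_\CC$ are parity. If $l>\wrg(X)$, or if $l>\dim X_\CC$, then
$$\Perv_{(B)}(X_\CC,\FF_l)\cong \modr A$$
for a finite dimensional Koszul algebra $A$.
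\end{thm}

The case $l>\wrg(X)$ is Weidner's theorem. Its general version, for acyclically stratified varieties and including integral coefficients, is Theorem \ref{thmMain}. On Grassmannians the method lowers the bound of \cite{We} by one:

\begin{cor}\label{corIntro}
For every prime $l>\min(k,n-k)$, the category $\Perv_{(B)}(\Gr(k,n),\FF_l)$ is equivalent to the finite dimensional modules over a Koszul algebra.
\end{cor}

\subsection*{Outline}
Let $P$ be the sum of the projective covers of the $\IC$-sheaves over $\ZZ_l$. Put $A=\End(P)$, and let $J\subset A$ be the nilpotent ideal which annihilates the $\IC$-sheaves. A choice of $\Fr^*P\cong P$ as above gives an automorphism $\phi$ of $A$. Up to a normalization of weights, the argument runs as follows.
\begin{enumerate}
\item Stalks and costalks show that $\Ext^i$ between $\IC$-sheaves is free and of weight $i$.
\item The case $i=1$ says that $J/J^2$ has weight $-1$. Hence $J^n/J^{n+1}$ has weight $-n$. In particular the eigenvalues of $\phi$ do not depend on our choice.
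\item The condition on $l$ allows us to lift $J/J^2$ to a submodule $V\subset J$ of weight $-1$. The powers of $V$ have distinct weights, so $A=\bigoplus V^n$.
\item Degrees can now be read off from weights, and the first step turns into the definition of Koszulity.
\end{enumerate}
Steps 2--4 are linear algebra and occupy Section \ref{secKoszul}. They are applied in Section \ref{secMain}. Sections \ref{secSheaves} and \ref{secProj} contain the first step and the existence of projectives. This material is essentially known, see \cite[Proposition 2.6]{JMW}, \cite[\S 3.2]{BGS}, \cite[\S 2]{RSW} and \cite[\S 3]{We}. We include short proofs, so that only definitions are taken from \cite{We}.

Grading $A$ by generalized eigenspaces over $\ZZ_l$ is an idea of \cite{RSW}. Extracting a grading from an arbitrary automorphism with prescribed action on cohomology is familiar from proofs of formality, see \cite[\S 12]{Su} and, for torsion coefficients, \cite{CH}.

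\section{Perverse sheaves over $\OO$}\label{secSheaves}

\subsubsection*{Basic notations}
Fix a prime $l$ and a power $q$ of a different prime $p$. Let $\OO$ be the ring of integers in a finite extension $\KK$ of $\QQ_l$, and let $\FF$ be its residue field. The letter $\EE$ stands for one of $\KK,\OO,\FF$. We write $\modr R$ for finitely generated right modules over a ring $R$. Functors on sheaves are derived, and for sheaves $\Ext^i(M,N)$ always means $\Hom(M,N[i])$ in the constructible derived category.

\subsection{Acyclically stratified varieties}
Throughout, $X_0=\bigsqcup_{\la\in\Lambda}X_{\la,0}$ is a variety over $\FF_q$ with a finite decomposition into locally closed subvarieties. Dropping the index $0$ means passing to $\ol\FF_q$. We write $l_\la\colon X_\la\to X$ for the inclusions and put $d_\la=\dim X_\la$. We assume that $X_0$ is \emph{acyclically stratified}:
\begin{itemize}
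\item each $X_\la$ is smooth, irreducible and affine, its closure is a union of strata, and $\HH^\bullet(X_\la,\OO)=\OO$;
\item the cohomology sheaves of all $l_\mu^*l_{\la*}\EE$ are constant.
\end{itemize}
Let $\D^b_\Lambda(X,\EE)$ consist of the constructible complexes $M$ for which all $l_\la^*M$ and $l_\la^!M$ have constant cohomology sheaves. It carries the perverse $t$-structure, in which $M\in\Dneg$ if and only if each $l_\la^*M$ lives in degrees $\leq -d_\la$. The heart is called $\Perv_\Lambda(X,\EE)$. We put
$$\Delta^\EE_\la=l_{\la!}\EE[d_\la],\qquad \nabla^\EE_\la=l_{\la*}\EE[d_\la],\qquad \IC^\EE_\la=l_{\la!*}\EE[d_\la],$$
and omit the superscript if $\EE=\OO$. We use the following standard properties, see \cite{BBD} and \cite[\S 2.1]{RSW}.

\begin{facts}\label{facts}\leavevmode
\begin{enumerate}
\item The modules $\Ext^i(M,N)$ are finitely generated. Extension of scalars from $\OO$ to $\EE$ commutes with $\RHom$ and with direct and inverse images.
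\item The objects $\Delta^\EE_\la$ and $\nabla^\EE_\la$ are perverse, since $l_\la$ is affine.
\item Among the extensions of $\EE[d_\la]$ to $\ol X_\la$, the complex $\IC^\EE_\la$ is characterized as follows: for $\nu\neq\la$, the complex $l_\nu^*\IC^\EE_\la$ lives in degrees $<-d_\nu$ and $l_\nu^!\IC^\EE_\la$ in degrees $>-d_\nu$. If $\EE$ is a field, the $\IC^\EE_\la$ are the simple perverse sheaves and $\End(\IC^\EE_\la)=\EE$.
\item By acyclicity, $\mathrm{R}\Gamma$ identifies the complexes on $X_\nu$ with constant cohomology sheaves with $\D^b(\modr\EE)$. For such a complex we abbreviate $\HH^j(X_\nu,M)$ to $\HH^j(M)$.
\item Removing one open stratum at a time exhibits each $M\in\D^b_\Lambda(X,\EE)$ as an iterated extension of the $l_{\nu!}l_\nu^*M$. Hence, by (4), $\Dneg$ is generated under extensions by the $\Delta^\EE_\nu[k]$ with $k\geq0$.
\end{enumerate}
\end{facts}

\subsection{Frobenius and weights}
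The geometric Frobenius $\Fr\colon X\to X$ is a universal homeomorphism which preserves the strata. So $\Fr^*$ is a $t$-exact autoequivalence of $\D^b_\Lambda(X,\EE)$. A \emph{Weil structure} on $M$ is an isomorphism $F_M\colon\Fr^*M\to M$. Objects defined over $\FF_q$, such as $\IC^\EE_\la$, come with one. Weil structures on $M$ and $N$ give an automorphism
$$\phi(f)=F_N[i]\circ\Fr^*(f)\circ F_M^{-1}$$
of $\Ext^i(M,N)$, and these automorphisms respect composition.

Let $\EE=\OO$ or $\KK$, and let $V$ be a finitely generated $\EE$-module with an automorphism $\phi$. For even $w$, we say that $V$ \emph{has weight $w$} if $\phi-q^{w/2}$ is nilpotent on $V$. For odd $w$, the phrase shall mean that $V=0$. We call $V$ \emph{pure of weight $w$} if it has weight $w$ and is free. For example $\EE(-1)$ is pure of weight $2$.

Having weight $w$ passes to $\phi$-stable submodules, quotients and extensions. Weights add in tensor products and change sign under $V\mapsto V^*=\Hom_\EE(V,\EE)$. Inside a free module, a sum of stable submodules of pairwise different weights is direct, because the powers of $q$ are distinct in $\KK$.

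\subsection{Parity and purity}
A complex $M$ is \emph{even} (\emph{odd}) if all $\HH^j(l_\nu^*M)$ and $\HH^j(l_\nu^!M)$ are free and vanish for odd (even) $j$. It is \emph{parity} if it is the sum of an even and an odd complex. From now on we impose the two geometric hypotheses of \cite{We}:
\begin{description}
\item[$\IC^\OO$-parity.] Every $\IC_\la$ is parity.
\item[BGS-condition.] The sheaf $\mathcal H^j(l_\nu^*\IC^\KK_{\la,0})$ is zero for odd $j+d_\la$, and a sum of copies of $\KK(-\frac{j+d_\la}{2})$ for even $j+d_\la$.
\end{description}
Since stalks and costalks are free, the conditions in \ref{facts}(3) survive extension of scalars. Thus $\EE\otimes\IC_\la=\IC_\la^\EE$.

\begin{prop}\label{propExt}
The module $\Ext^i(\IC_\la,\IC_\mu)$ is pure of weight $i+d_\mu-d_\la$. It has a filtration whose subquotients are
\begin{equation}\label{eqLocal}
\bigoplus_j\Hom\bigl(\HH^j(l_\nu^*\IC_\la),\HH^{j+i}(l_\nu^!\IC_\mu)\bigr),\qquad\nu\in\Lambda.
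\end{equation}
\begin{proof}
By hypothesis $\HH^j(l_\nu^*\IC_\la)$ is pure of weight $j+d_\la$. The Verdier dual of $\IC^\KK_{\mu,0}$ is $\IC^\KK_{\mu,0}(d_\mu)$, which gives
\begin{equation}\label{eqDual}
\HH^j(l_\nu^!\IC^\KK_\mu)\cong \HH^{-j-2d_\nu}(l_\nu^*\IC^\KK_\mu)^*(d_\nu-d_\mu).
\end{equation}
So the free module $\HH^j(l_\nu^!\IC_\mu)$ is pure of weight $j+d_\mu$. It follows that \eqref{eqLocal} is pure of weight $i+d_\mu-d_\la$. In particular it vanishes when this number is odd.

By adjunction, \ref{facts}(4) and freeness, \eqref{eqLocal} is canonically isomorphic to $\Ext^i(l_{\nu!}l_\nu^*\IC_\la,\IC_\mu)$. Apply $\Ext^\bullet(-,\IC_\mu)$ to the triangles which build up $\IC_\la$ in \ref{facts}(5). The resulting long exact sequences are $\phi$-equivariant, since the triangles are defined over $\FF_q$. By the vanishing just noted they break into short exact sequences. Both assertions follow.
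\end{proof}
\end{prop}

\section{A criterion for $\OO$-Koszulity}\label{secKoszul}

\begin{setup}\label{setup}
Let $A$ be an $\EE$-algebra which is free of finite rank over $\EE$. Suppose that $A=S\oplus J$, where $J$ is a nilpotent two-sided ideal and $S$ has an $\EE$-basis $(e_\la)_{\la\in\Lambda}$ of orthogonal idempotents with sum $1$. Put $L_\la=e_\la A/e_\la J$.
\end{setup}

The \emph{bar complex} $T$ has the terms $T_0=S$ and $T_i=J\otimes_S\dots\otimes_SJ$ with $i$ factors. Its differential is
$$\partial(a_1|\dots|a_i)=\sum_{k=1}^{i-1}(-1)^k\,a_1|\dots|a_ka_{k+1}|\dots|a_i .$$
The modules $e_\la T_i\otimes_SA$ form the normalized bar resolution of $L_\la$. This is a projective resolution, whose differential has one more summand, multiplying $a_i$ into the factor $A$. Therefore
$$\Ext^i_A(L_\la,L_\mu)=\HH^i\bigl((e_\la Te_\mu)^*\bigr).$$
Note also that $\HH_1(T)=J/J^2$. The $T_i$ are free of finite rank over $\EE$. By universal coefficients, all these $\Ext$-modules are free if and only if all $\HH_i(T)$ are. In that case $\Ext^i_A(L_\la,L_\mu)$ is canonically dual to $e_\la\HH_i(T)e_\mu$.

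\begin{defi}
A grading $A=\bigoplus_{n\geq0}A_n$ with $A_0=S$ and $A_{>0}=J$ is \emph{$\EE$-Koszul} if each $\Ext^i_A(S,S)$ is free over $\EE$ and concentrated in internal degree $-i$. Equivalently, each $\HH_i(T)$ is free and concentrated in degree $i$.
\end{defi}

Over a field this is ordinary Koszulity \cite[2.1.3]{BGS}. Over $\OO$ it is the notion of \cite{We}, apart from the sign convention for gradings. An $\OO$-Koszul grading on $A$ induces an $\EE$-Koszul grading on $\EE\otimes A$. Indeed the bar complex of the latter is $\EE\otimes T$, and by freeness its homology is $\EE\otimes\HH_\bullet(T)$.

For the rest of this section let $\EE=\OO$ or $\KK$, and fix integers $d_\la$.

\begin{defi}
Let $\phi$ be an $\EE$-algebra automorphism of $A$ which fixes the $e_\la$ and preserves $J$. We call $\phi$ \emph{pure} if $e_\la\HH_i(T)e_\mu$ is pure of weight $d_\la-d_\mu-i$ for all $i,\la,\mu$.
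\end{defi}

The eigenvalues of a pure automorphism are dictated by the algebra. To say this precisely, put
$$N_{\la\mu}=\{n\geq0\mid \KK\otimes e_\la(J^n/J^{n+1})e_\mu\neq0\}.$$

\begin{lem}\label{lemLayers}
If $\phi$ is pure, then $e_\la(J^n/J^{n+1})e_\mu$ has weight $d_\la-d_\mu-n$. Hence all $n\in N_{\la\mu}$ have the parity of $d_\la-d_\mu$, and the eigenvalues of $\phi$ on $\KK\otimes e_\la Ae_\mu$ are exactly the $q^{(d_\la-d_\mu-n)/2}$ with $n\in N_{\la\mu}$.
\begin{proof}
For $n=0,1$ this is purity of $\HH_0(T)=S$ and $\HH_1(T)=J/J^2$. In general, multiplication is an equivariant surjection $(J/J^2)^{\otimes_Sn}\to J^n/J^{n+1}$, and weights add.
\end{proof}
\end{lem}

\begin{thm}\label{thmCriterion}
Suppose that $A$ has a pure automorphism $\phi$, and that for all $\la,\mu$ and all $k\geq1$
\begin{equation}\tag{$*$}\label{star}
\{1,2k+1\}\subset N_{\la\mu}\quad\Longrightarrow\quad q^k-1\in\EE^\times .
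\end{equation}
Then $A$ has an $\EE$-Koszul grading, for which $J^n=A_{\geq n}$.
\begin{proof}
\emph{Degree one.} Fix $\la,\mu$ and put $M=e_\la Je_\mu$ and $\ol M=e_\la(J/J^2)e_\mu$. We look for a $\phi$-stable submodule $V_{\la\mu}\subset M$ of weight $d_\la-d_\mu-1$ which maps onto $\ol M$. If $\ol M=0$, take $V_{\la\mu}=0$. Otherwise $1\in N_{\la\mu}$, because $\ol M$ is free. Put $c=q^{(d_\la-d_\mu-1)/2}$. By \ref{lemLayers}, every eigenvalue of $\phi$ on $M$ is of the form $cq^{-k}$ with $2k+1\in N_{\la\mu}$. By \eqref{star}, the characteristic polynomial of $\phi$ on $M$ therefore factors as
$$(t-c)^r\,g(t)\qquad\text{with } g\in\EE[t]\text{ and } g(c)\in\EE^\times .$$
Take $V_{\la\mu}=g(\phi)M$. It is killed by $(\phi-c)^r$, by the Cayley--Hamilton theorem. It maps onto $\ol M$, since $g(\phi)$ acts there as the unit $g(c)$ plus a nilpotent operator.

\emph{The grading.} Put $V=\bigoplus V_{\la\mu}$, and let $A_n=V^n\subset A$ be its $n$-th power, with $A_0=S$. From $J=V+J^2$ we get $J^n=A_n+J^{n+1}$. As $J$ is nilpotent, $J^n=\sum_{m\geq n}A_m$ for all $n\geq0$. The module $e_\la A_ne_\mu$ is a quotient of $e_\la V^{\otimes_Sn}e_\mu$, so it has weight $d_\la-d_\mu-n$. Since $e_\la Ae_\mu$ is free, the sum of the $A_n$ is direct. Thus it is an algebra grading.

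\emph{Koszulity.} The degree $n$ part of $e_\la T_ie_\mu$ has weight $d_\la-d_\mu-n$. Hence so does the degree $n$ part of $e_\la\HH_i(T)e_\mu$. But the latter is also pure of weight $d_\la-d_\mu-i$. So it vanishes unless $n=i$.
\end{proof}
\end{thm}

Observe that \eqref{star} is automatic if $\EE=\KK$.

\section{Projective perverse sheaves}\label{secProj}

We begin with some projective generator, making no attempt to keep it small. The construction is the usual one from \cite[3.2.1]{BGS} and \cite[\S 2.3]{RSW}.

\begin{lem}\label{lemQ}
There is an iterated extension $Q\in\Perv_\Lambda(X,\OO)$ of objects $\Delta_\nu$ which has every $\Delta_\la$ as a quotient and satisfies $\Ext^i(Q,\Delta_\la)=0$ for all $\la$ and all $i>0$.
\begin{proof}
We use induction on the number of strata, starting with $X=\emptyset$. Let $X_\mu$ be an open stratum, and let $Q'$ be a solution on its complement $Y$, extended by zero. Generators of $\Ext^1(Q',\Delta_\mu)$ define an extension
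$$0\to\Delta_\mu^{\oplus n}\to Q''\to Q'\to0$$
for which the connecting map $\Hom(\Delta_\mu^{\oplus n},\Delta_\mu)\to\Ext^1(Q',\Delta_\mu)$ is onto. We claim that $Q=Q''\oplus\Delta_\mu$ works.

Let $i>0$. As $X_\mu$ is open, adjunction gives $\Ext^i(\Delta_\mu,\Delta_\la)=0$ for all $\la$. So the map $\Ext^i(Q',\Delta_\la)\to\Ext^i(Q,\Delta_\la)$ is onto, and it suffices to show that it is zero. For $\la\neq\mu$ its source vanishes by induction. For $\la=\mu$ and $i=1$ the map is zero by construction. For $\la=\mu$ and $i\geq2$, consider the cone $C$ of $\Delta_\mu\to\nabla_\mu$. It is supported on $Y$ and lies in $\Dneg$. Since $\Ext^\bullet(Q',\nabla_\mu)=0$ by adjunction, we get
$$\Ext^i(Q',\Delta_\mu)\cong\Ext^{i-1}(Q',C).$$
This vanishes by induction and \ref{facts}(5), applied on $Y$.
\end{proof}
\end{lem}

\begin{prop}\label{propProj}
There are surjections $\pi_\la\colon P_\la\to\IC_\la$ in $\Perv_\Lambda(X,\OO)$ with the following properties. Put $P=\bigoplus P_\la$, $\pi=\bigoplus\pi_\la$ and $A=\End(P)$, and indicate extension of scalars by a superscript.
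\begin{enumerate}
\item $P^\EE$ is a projective generator of $\Perv_\Lambda(X,\EE)$, and $\Ext^i(P^\EE,M)=0$ for $i>0$ and perverse $M$. The algebra $A$ is free over $\OO$, we have $\End(P^\EE)=A^\EE$, and $\Hom(P^\EE,-)$ is an equivalence $\Perv_\Lambda(X,\EE)\cong\modr A^\EE$.
\item $\Hom(P^\EE_\la,\IC^\EE_\mu)$ is zero for $\la\neq\mu$ and free with basis $\pi_\la$ for $\la=\mu$.
\item $A$ is as in \ref{setup}, where $e_\la$ is the projector onto $P_\la$ and $J=\{a\in A\mid\pi a=0\}$. The equivalence sends $\IC_\la$ to $L_\la$.
\end{enumerate}
\begin{proof}
The properties in \ref{lemQ} pass to $Q^\EE$, by \ref{facts}(1) and right exactness of $\EE\otimes-$. By \ref{facts}(5) we get $\Ext^i(Q^\EE,M)=0$ for $i>0$ and $M\in\Dneg$. In particular $Q^\EE$ is projective. Consider the class of those $M\in\Dneg$ for which ${}^p\HH^0(M)$ is a quotient of a finite sum of copies of $Q^\EE$. It contains the $\Delta^\EE_\nu[k]$ with $k\geq0$, and by projectivity it is closed under extensions. So $Q^\EE$ is a generator, and $\Hom(Q^\EE,-)$ is an equivalence onto the finitely generated modules over the finite $\EE$-algebra $\End(Q^\EE)$.

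If both $M$ and $\FF\otimes M$ are perverse, then $\RHom(Q,M)$ and its derived reduction to $\FF$ are both concentrated in degree zero. Hence
\begin{equation}\label{eqBase}
\Hom(Q,M)\text{ is free, and }\Hom(Q^\EE,M^\EE)=\EE\otimes\Hom(Q,M).
\end{equation}
This applies to $M=Q$ and to $M=\IC_\mu$.

Now $Q^\FF$ is a sum of projective covers of the $\IC^\FF_\la$, each of which occurs. Since $\OO$ is complete, orthogonal idempotents and equivalences between idempotents lift from $\End(Q^\FF)$ to $\End(Q)$. Thus $Q\cong\bigoplus P_\la^{\oplus n_\la}$, where $n_\la\geq1$ and $P_\la^\FF$ is the projective cover of $\IC_\la^\FF$. This proves (1).

By \eqref{eqBase}, the module $\Hom(P_\la,\IC_\mu)$ is free, and reduction to $\FF$ shows that its rank is $\delta_{\la\mu}$. For $\la=\mu$ choose a basis element $\pi_\la$. It is surjective because $\Hom(P,\pi_\la)$ is. This proves (2).

By (2), the map $a\mapsto\pi a$ restricts to a bijection from $S$ to $\Hom(P,\bigoplus\IC_\la)$. So $A=S\oplus J$ and $\Hom(P,\IC_\la)=e_\la A/e_\la J$. Moreover $J$ is the common annihilator of these rank one modules, and hence a two-sided ideal. Finally $\KK\otimes J$ annihilates all simple $A^\KK$-modules. So it is nilpotent, and so is its subset $J$.
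\end{proof}
\end{prop}

By (1), (2) and the Krull--Schmidt theorem, the $P^\EE_\la$ are exactly the indecomposable projectives. So they agree with the objects of the same name in \cite{We}. The set $N_{\la\mu}$ attached to $A$ consists of those $n$ for which $\IC^\KK_\mu$ occurs in the $n$-th radical layer of $P_\la^\KK$.

\section{Modular Koszulity}\label{secMain}

\subsection{Frobenius on the projective generator}
Call a Weil structure on $P^\EE_\la$ \emph{admissible} if $\phi(\pi_\la)=\pi_\la$.

\begin{lem}\label{lemLift}
Every $P_\la$ has an admissible Weil structure.
\begin{proof}
Since $\Fr^*$ is an autoequivalence, $\Fr^*P_\la$ is an indecomposable projective. It surjects onto $\IC_\la$ via $\pi'=F_{\IC_\la}\circ\Fr^*(\pi_\la)$. Projectivity provides maps $f\colon\Fr^*P_\la\to P_\la$ and $g\colon P_\la\to\Fr^*P_\la$ with $\pi_\la f=\pi'$ and $\pi'g=\pi_\la$. Then $e_\la-fg$ lies in $J$ and is nilpotent, so $fg$ is an automorphism of $P_\la$. Hence $f$ is a split surjection with indecomposable source, that is, an isomorphism.
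\end{proof}
\end{lem}

\begin{lem}\label{lemPure}
Let $\EE=\OO$ or $\KK$. For any admissible Weil structures on the $P_\la^\EE$, the resulting automorphism $\phi$ of $A^\EE$ is pure.
\begin{proof}
We drop the superscript $\EE$. The automorphism fixes the $e_\la$, and it preserves $J$ because $\phi(\pi a)=\pi\phi(a)$. Under the equivalence of \ref{propProj}, the bar resolution of $L_\la$ becomes a resolution
$$\cdots\to R_1\to R_0=P_\la\xrightarrow{\ \pi_\la\ }\IC_\la\to0,\qquad R_i=\bigoplus_\nu e_\la T_ie_\nu\otimes_\EE P_\nu .$$
Give $R_i$ the Weil structure $\bigoplus_\nu\phi^{\otimes i}\otimes F_{P_\nu}$. The differentials are made of the multiplication of $A$ and the evaluation map $A\otimes_\EE P\to P$. They respect the Weil structures, since $\phi$ is multiplicative and $F_P\circ\Fr^*(a)=\phi(a)\circ F_P$. The augmentation respects them by admissibility.

By \ref{propProj}(1) this resolution computes $\Ext$. Using the $\phi$-invariant basis $\pi_\mu$ of $\Hom(P,\IC_\mu)$, we obtain equivariant isomorphisms
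$$\Ext^i(\IC_\la,\IC_\mu)\cong\HH^i\bigl(\Hom(R_\bullet,\IC_\mu)\bigr)\cong\HH^i\bigl((e_\la Te_\mu)^*\bigr).$$
By \ref{propExt}, the left hand side is pure of weight $i+d_\mu-d_\la$ for every $i$. So $e_\la\HH_i(T)e_\mu$ is its dual, and is pure of weight $d_\la-d_\mu-i$.
\end{proof}
\end{lem}

\subsection{The main theorem}
By \ref{lemPure} and \ref{lemLayers}, the Frobenius eigenvalues on $\Hom(P^\KK_\mu,P^\KK_\la)$ are the same for all admissible Weil structures. They are the powers of $q$ with exponents in
$$I_{\la\mu}=\{(d_\la-d_\mu-n)/2\mid n\in N_{\la\mu}\}.$$
In \cite{We} these eigenvalues are computed from a particular lift of $P^\KK_\la\to\IC^\KK_\la$ to $X_0$. Any such lift induces an admissible Weil structure. So the following is the definition of \cite[\S 5]{We}, with monomials replaced by their exponents.

\begin{defi}\label{defWt}
Let $\wts(X)\subset\ZZ_{\geq0}$ be a smallest set which contains $0$ and a translate of each $I_{\la\mu}$. It is \emph{separated} if the $q^a$ with $a\in\wts(X)$ are pairwise distinct in $\FF$. The \emph{weight range} is $\wrg(X)=\max\wts(X)-\min\wts(X)+1$.
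\end{defi}

The minimality of $\wts(X)$ will play no role.

\begin{thm}\label{thmMain}
Let $X_0$ be acyclically stratified, with $\IC^\OO$-parity and the BGS-condition. Assume that $\wts(X)$ is separated, or merely that the $\OO$-algebra $A=\End(P)$ satisfies \eqref{star}. Then for each of $\EE=\KK,\OO,\FF$ the algebra $\End(P^\EE)$ has an $\EE$-Koszul grading, and
$$\Perv_\Lambda(X,\EE)\cong\modr\End(P^\EE).$$
\begin{proof}
Suppose that $N_{\la\mu}$ contains $1$ and $2k+1$ with $k\geq1$. Then two elements of $I_{\la\mu}$ differ by $k$, and hence so do two elements of $\wts(X)$. If $\wts(X)$ is separated, it follows that $q^k\neq1$ in $\FF$. Thus \eqref{star} holds under either assumption.

By \ref{lemLift} and \ref{lemPure}, the algebra $A$ has a pure automorphism. So \ref{thmCriterion} gives an $\OO$-Koszul grading on $A$, which induces an $\EE$-Koszul grading on $A^\EE=\End(P^\EE)$. The equivalence is \ref{propProj}(1).
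\end{proof}
\end{thm}

\section{Examples and applications}

\subsection{Bounds from stalks}
Condition \eqref{star} can be checked on the stalks of the $\IC$-sheaves. This is needed only for the bounds $l>\dim X$ and $l>\min(k,n-k)$ of the introduction. Let $h(v)$ be the matrix with entries
$$h_{\la\nu}(v)=\sum_j\dim\HH^{-d_\nu-j}(l_\nu^*\IC_\la^\KK)\,v^j .$$
On partial flag varieties these are normalized Kazhdan--Lusztig polynomials.

\begin{lem}\label{lemBound}
Suppose that all entries of $h(v)^{-1}$ have degree at most $m$. This is always true for $m=\dim X$. If $q$ has order at least $m$ in $\FF^\times$, then $A$ satisfies \eqref{star}.
\begin{proof}
The matrix $h$ is unitriangular. Since $\IC^\KK_\la$ lives in degrees $\geq-d_\la$, we have $\deg h_{\la\nu}\leq d_\la-d_\nu$. The finite sum $h^{-1}=\sum_k(1-h)^k$ inherits this bound, so $m=\dim X$ is allowed.

Over $\KK$, Theorem \ref{thmCriterion} applies with no condition on $q$. Let $C(v)$ be the matrix of graded dimensions of the $e_\la A^\KK e_\mu$ for the resulting grading. Then $N_{\la\mu}$ is the set of exponents occurring in $C_{\la\mu}$. The corresponding matrix for $T_i$ is $(C-1)^i$, so the bar complex has graded Euler characteristic $C(v)^{-1}$. Computing it on homology, by Koszulity, \eqref{eqLocal} and \eqref{eqDual}, we find
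$$\bigl(C(v)^{-1}\bigr)_{\la\mu}=\sum_i(-v)^i\dim\Ext^i(\IC^\KK_\la,\IC^\KK_\mu)=\sum_\nu h_{\la\nu}(-v)\,h_{\mu\nu}(-v).$$
Thus $C(v)=(h(-v)^{-1})^{\mathrm t}\,h(-v)^{-1}$ has entries of degree at most $2m$. So $2k+1\in N_{\la\mu}$ forces $k<m$.
\end{proof}
\end{lem}

\subsection{Passage to complex numbers}
A partial flag variety and its Bruhat cells are defined over $\ZZ$, and the cells form an acyclic stratification over every $\FF_p$. We need two classical facts.
\begin{itemize}
\item The BGS-condition holds, see \cite{KL} and \cite[4.4.3]{BGS}. The case of a partial flag variety reduces to that of $G/B$ by smooth pullback.
\item For all but finitely many $p$ there are equivalences
$$\D^b_{(B)}(X_\CC,\EE)\cong\D^b_{(B)}(X_{\ol\FF_p},\EE)$$
compatible with the functors $l_\la^*$ and $l_\la^!$, see \cite[6.1.8--6.1.10]{BBD} and \cite[7.1.4]{RSW}. They preserve perverse sheaves, $\IC$-sheaves and parity.
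\end{itemize}
The sets $N_{\la\mu}$ are determined by radical layers in the category of perverse $\KK$-sheaves. So they, and with them $\wts(X)$ and $\wrg(X)$, are the same for all such $p$.

\begin{proof}[Proof of Theorem \ref{thmIntro}]
By Dirichlet's theorem we may choose $p$ as above so that it generates $\FF_l^\times$. Take $q=p$ and $\OO=\ZZ_l$. Then $q$ has order $l-1$ in $\FF^\times$. If $l>\wrg(X)$, any two elements of $\wts(X)$ differ by less than $l-1$, so $\wts(X)$ is separated. If $l>\dim X$, then \eqref{star} holds by \ref{lemBound}. In both cases \ref{thmMain} applies.
\end{proof}

The same proof works for any $\OO$ in place of $\ZZ_l$, and it also gives the $\OO$-Koszul grading on $\End(P)$.

\subsection{Grassmannians}
\begin{proof}[Proof of Corollary \ref{corIntro}]
We check parity as in \cite[\S 6]{We}. A Schubert variety $\ol X_\la\subset\Gr(k,n)$ has a small resolution $f$ whose fibres are paved by affine spaces \cite{Ze}. The complex $f_*\OO[d_\la]$ is self-dual, and its stalks are free and live in degrees of one parity. So it is parity, and by smallness it is $\IC_\la$.

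The inverse of the matrix $h(-v)$ is computed in \cite[\S 5]{BS}. Each non-zero entry is a monomial $v^c$, where $c$ counts the clockwise cups of an oriented cup diagram with $k$ labels $\vee$ and $n-k$ labels $\wedge$. Every cup uses one label of each kind, so $c\leq\min(k,n-k)$. Choose $q=p$ as in the previous proof. Then \ref{lemBound} applies with $m=\min(k,n-k)\leq l-1$, and \ref{thmMain} finishes the proof.
\end{proof}

\end{document}
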